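\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\mathsf{q}}
\newcommand{\av}{\operatorname{avg}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The sample complexity of multi-reference alignment\\ in every dimension and at every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

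\begin{abstract}
In multi-reference alignment (MRA), a signal in $\R^d$ must be recovered from noisy, cyclically shifted copies. Perry, Weed, Bandeira, Rigollet and Singer showed that, for fixed $d$, a generic signal requires of order $1/\mathrm{SNR}^3$ samples at low signal-to-noise ratio (SNR), against $1/\mathrm{SNR}$ at high SNR. They asked what happens in between. We determine the sample complexity up to constant factors, simultaneously in the dimension, the SNR and the accuracy, for a class of generic signals that contains a random signal with high probability. When $\mathrm{SNR}=\alpha\log d$, the exponent of $d$ in the sample complexity is $2-\alpha$ for $\alpha\le 2/3$, $(2+\alpha)^2/(8\alpha)$ for $2/3\le\alpha\le2$, and $1$ for $\alpha\ge2$. For a uniformly random signal and every $\alpha>0$, we also prove that there is a sharp threshold in the number of samples. Below it, no estimator is correlated with the signal. Above it, the error vanishes if $\alpha\le2$, and equals the error with known shifts if $\alpha>2$.
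\end{abstract}

\section{Introduction}

When observations are corrupted only by additive noise, the amount of data needed to estimate a signal is easy to predict. It is much harder to predict when each observation has also undergone an unknown transformation. Cryo-electron microscopy (cryo-EM) is the leading example. There the transformations are rotations of a molecule, the noise is strong, and the signal has very many coordinates, so a useful theory has to treat noise and dimension together.

Multi-reference alignment (MRA) is the standard model for this situation. After dividing by the noise level $\sigma$, the observations are
\begin{equation}\label{eq:model}
y_i=b\,R_{\ell_i}\theta+\xi_i,\qquad i=1,\dots,n.
\end{equation}
Here $\theta\in\R^d$ is an unknown unit vector, $d\ge3$, and $(R_\ell\theta)_j=\theta_{j+\ell \bmod d}$. The shifts $\ell_i$ are uniform, $\xi_i\sim\cN(0,I_d)$, and all these variables are independent. The SNR is $\la=b^2=1/\sigma^2$, and is known. Error is measured by $\rho(u,v)=\min_\ell\|u-R_\ell v\|$.

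Perry, Weed, Bandeira, Rigollet and Singer~\cite{PWBRS} proved that, for generic signals and $\la\le1$, accuracy $\eps$ requires order $\la^{-3}\eps^{-2}$ samples. They also proved that this number suffices, up to an unspecified polynomial in $d$ and in the inverse of the smallest Fourier coefficient. They left open the passage from this regime to the classical rate $\la^{-1}\eps^{-2}$, and asked whether it involves a sharp phase transition.

In this paper we give one formula for the sample complexity that holds, up to constants, for all $d$, all $\la$ and all small $\eps$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). For random signals with $\la$ proportional to $\log d$, the range in which the transition takes place, we determine it up to a factor $1+o(1)$ (Theorem~\ref{thm:sharp}). These results are statistical: unlike the algorithm of~\cite{PWBRS}, our estimators do not run in polynomial time.

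\section{Overview}

\subsection{Existing results}

For fixed $d$ and $\la\to0$, the sample complexity is governed by the number of moments needed to identify the signal~\cite{PWBRS,BNR,BBK}. A recent general treatment is~\cite{BBE}. The rates in this theory do not capture the optimal dependence on $d$.

Two works on growing dimension are closest to ours. Romanov, Bendory and Ordentlich~\cite{RBO} take a Gaussian signal and $\la=\alpha\log d$, and discover a transition at $\alpha=2$. For $\alpha>2$ they show that the sample complexity is asymptotic to $d/(\la\eps^2)$ when first $d\to\infty$ and then $\eps\to0$. For $\alpha\le2$ they prove the lower bound $\omega(d/\log d)$, improved to $\Omega(d^{2-\alpha})$ for $\alpha<1$. They give no matching upper bound in this range.

Dou, Fan and Zhou~\cite{DFZ} study continuous shifts. For Fourier coefficients of comparable size they find, in our normalization, the minimax squared error $d^2/(n\la^3)$ when $\la\lesssim1$ and $n\gtrsim d^3\la^{-3}\log d$. They find $d/(n\la)$ when $\la\ge C\log d$ and $n\gtrsim d^2\la^{-1}\log d$. These results leave out the intermediate noise levels, and they concern only accuracies $\eps^2\lesssim1/(d\log d)$.

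Sharp thresholds have recently been obtained for a different task, the exact recovery of all the shifts~\cite{CL,ZZ}.

\subsection{Generic signals}

Write $\hat\theta_k=\sum_je^{-2\pi ijk/d}\theta_j$, so that $|\hat\theta_k|^2$ has average $1$ over the $d$ frequencies. For $\kappa\ge1$, let $\Theta_\kappa$ be the set of unit vectors such that
\[
\frac1d\sum_k|\hat\theta_k|^4\le\kappa
\qquad\text{and}\qquad
|\hat\theta_k|^2\ge\frac1\kappa\ \text{ for at least $0.95\,d$ frequencies $k$.}
\]
Every unit vector with no vanishing Fourier coefficient, which is the meaning of ``generic'' in~\cite{PWBRS}, lies in some $\Theta_\kappa$. Our class also allows some coefficients to vanish. A uniformly random unit vector lies in $\Theta_{20}$ with probability $1-O(d^{-2})$. Indeed, up to a common normalization, its values $|\hat\theta_k|^2$ for $0<k<d/2$ are independent standard exponentials, and $1-e^{-1/20}<0.05$.

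Some upper bound on the spectrum is needed for the answer to be a function of the SNR. For instance, energy placed in the mean of $\theta$ raises the SNR and is of no help in alignment.

\subsection{The formula}

Let $g(x)=e^x/(1+e^x)$, $\mu=\la/2-\log d$ and $T\sim\cN(\mu,\la)$. Define
\[
J=\E g(T),\qquad D=\E\log(1+e^T),\qquad w=D/J,\qquad \Lambda=\la/w .
\]
Informally, $J$ is the posterior probability of the correct shift when $\theta$ is known, and $D$ is the information that one observation carries about $\theta$ (for $\la\ge1$). We show that the sample complexity over $\Theta_\kappa$ is of order $\lceil N\rceil$, where
\begin{equation}\label{eq:N}
N=\Big(1+\frac1{\la^2}\Big)\frac{d}{\la J\eps^2}+\frac dD\log(1+\Lambda).
\end{equation}
The second term is the cost of finding a first approximation to $\theta$, and the first is the cost of refining it. The table evaluates $N$ in the main regimes, with constants that may depend on $\alpha$ (see Appendix~\ref{app:prelim}). Formula~\eqref{eq:N} also covers the windows between them.

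\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ll}
\hline
SNR & Order of $N$\\ \hline
$\la\le1$ & $d^2/(\la^3\eps^2)$\\
$1\le\la\le\frac23\log d$ & $d^2e^{-\la}\big(\frac1{\la\eps^2}+\log(1+\la)\big)$\\
$\la=\alpha\log d,\ \frac23<\alpha<2$ & $d^{(2+\alpha)^2/(8\alpha)}\sqrt\la\,\big(\frac1{\la\eps^2}+\log(1+\la)\big)$\\
$\la=2\log d$ & $d/(\la\eps^2)+d\log\la/\sqrt\la$\\
$\la\ge\alpha\log d,\ \alpha>2$ & $d/(\la\eps^2)$\\ \hline
\end{tabular}
\end{center}
In particular, the exponent $2-\alpha$ in the lower bound of~\cite{RBO} is the true one exactly when $\alpha\le2/3$. A second transition takes place at that point.

\subsection{Notation}

The law of one observation is $P_\theta$, and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The \emph{overlap} of two unit vectors is $\ov(u,v)=\max_\ell\ip{R_\ell u,v}_+$. Positive constants $c,C$ may change from line to line. They depend only on $\kappa$, and also on $\alpha$ where $\alpha$ is fixed. Estimators may be randomized. ``With high probability'' means with probability tending to $1$.

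\section{Fundamental limits}

Our lower bound holds for every power spectrum in the class, even if it is revealed to the estimator. Given $\theta_0\in\Theta_\kappa$, let $\TT\subset\Theta_\kappa$ be the torus of real signals obtained from $\theta_0$ by changing the phases of its Fourier coefficients at the frequencies other than $0$ and $d/2$.

\begin{theorem}\label{thm:lower}
There are $c,\eps_0>0$, depending only on $\kappa$, with the following property. Let $d\ge3$, $\la>0$, $0<\eps\le\eps_0$ and $\theta_0\in\Theta_\kappa$, and let $\theta$ be uniform on $\TT$. If $n\le cN$, then every estimator $\tilde\theta$ has $\rho(\tilde\theta,\theta)>\eps$ with probability at least $1/3$.
\end{theorem}

We obtain the first term of~\eqref{eq:N} from Assouad's method, as in~\cite{DFZ}. The new ingredient is a bound of the right order on the Fisher information. The second term comes from a stronger obstruction.

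\begin{proposition}\label{prop:nothing}
Let $\theta$ be uniform on $\TT$. Along any sequence of problems with $\kappa$ fixed, $\Lambda\to\infty$ and $n\le c\,(d/D)\log\Lambda$, every unit-norm estimator satisfies $\E\ov(\tilde\theta,\theta)\to0$.
\end{proposition}

The proof is a conditional moment argument, in the spirit of those used for all-or-nothing transitions in sparse regression and tensor PCA~\cite{RXZ,NZ}. Both results are proved in Appendix~\ref{app:lower}.

\section{Optimal recovery via invariants and soft alignment}

\begin{theorem}\label{thm:upper}
There is $C$, depending only on $\kappa$, with the following property. Let $d\ge3$, $\la>0$, $0<\eps\le1$ and $n\ge C\lceil N\rceil$. Then there is an estimator such that, for every $\theta\in\Theta_\kappa$, $\rho(\tilde\theta,\theta)\le\eps$ with probability at least $0.9$.
\end{theorem}

We use different estimators below and above a large constant $\la_0=\la_0(\kappa)$. Both are analyzed in Appendix~\ref{app:upper}.

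\subsection{Bounded SNR: the bispectrum}

For $\la\le\la_0$ we use the third moment tensor, as in~\cite{PWBRS}. What is needed is a stability bound that does not deteriorate with $d$. Let $\cB(u)=d^{-1/2}\sum_\ell(R_\ell u)^{\otimes3}$, with the Frobenius norm.

\begin{proposition}\label{prop:stable}
For all $u,v\in\Theta_\kappa$, \ $c\,\rho(u,v)\le\|\cB(u)-\cB(v)\|\le C\rho(u,v)$.
\end{proposition}

The inversion procedure of~\cite{DFZ} needs every entry of the bispectrum to be accurate. Proposition~\ref{prop:stable} needs accuracy only in mean square. Its proof borrows the Fourier analysis of linearity testing~\cite{BCH}. We combine it with a tournament of tests in the manner of Le Cam and Birg\'e~\cite{Bir}.

\subsection{Larger SNR: soft alignment}\label{sec:soft}

When $\la$ is well below $2\log d$, most observations cannot be aligned, even against the true signal. A small fraction, however, correlate unusually well with it. We therefore weight each shift of each observation by a logistic function of its correlation with a template. The resulting exponents are familiar from the detection of sparse normal mixtures~\cite{DJ}.

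Put $\gamma=1/(32\kappa)$. For this estimator, replace $\mu$ by $\min(\mu,\gamma\la)$ and recompute $J,D,w,\Lambda$. Set
\[
f(x)=g(bx-\la+\mu),\qquad f_*=f-p,
\]
where $p$ is the projection of $f$, in $L^2(\cN(0,1))$, on polynomials of degree at most $2$.

\begin{center}\fbox{\parbox{.93\textwidth}{
\textbf{Soft alignment.}
\begin{enumerate}
\item Take a net $\cV\subset\Theta_\kappa$ of mesh $\sqrt{w/(500\la)}$. On half of the data, find the template $v\in\cV$ with the highest score. If $w$ is at most a constant $w_0$, the score is a median of means of $S_v(y)=\sum_\ell f_*(\ip{R_\ell v,y})$. Otherwise it is the sum over observations of $G_v(y)=\max_\ell(b\ip{R_\ell v,y}-\la+\mu)_+$.
\item Let $\Pi$ be the projection on $v^\perp$. On the other half, compute the average $\bar A$ of
\[
A(y)=b^{-1}\,\Pi\textstyle\sum_\ell f_*(\ip{R_\ell v,y})\,R_{-\ell}\,y .
\]
\item Let $M(u)$ be the mean of $A$ under $P_u$. Output a minimizer of $\|M(u)-\bar A\|$ over $\cU=\{u\in\Theta_\kappa:\la(1-\ip{u,v})\le w/100\}$.
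\end{enumerate}}}
\end{center}

A search over a net followed by averaging is also the scheme of~\cite{RBO} for $\alpha>2$, where exact alignment is possible. The weights resemble those of the EM algorithm~\cite{Sig}.

\section{Sharp thresholds for random signals}

Let $\theta$ be uniform on the unit sphere, which is the Gaussian signal of~\cite{RBO} after normalization. Let $\la=\alpha\log d$ with $\alpha>0$ fixed. Put $\bar K=\E\,\mathrm{KL}(P_\theta\|\cN(0,I_d))$. For $\alpha>2$, let $\beta_\alpha$ be the positive root of $\log(1+\beta)=(1-2/\alpha)\beta$. Define
\[
n_c=\frac{d\log\la}{2\bar K}\quad(\alpha<2),\qquad
n_c=\frac{d\log\la}{4D}\quad(\alpha=2),\qquad
n_c=\frac{\beta_\alpha d}{\la}\quad(\alpha>2).
\]
We will show that $\bar K\asymp D$ for $\alpha<2$. For $\alpha=2$, $D\sim\sqrt{\la/2\pi}$.

\begin{theorem}\label{thm:sharp}
Fix $\alpha>0$ and $\delta\in(0,1)$, and let $d\to\infty$.
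\begin{enumerate}
\item[(a)] If $n\le(1-\delta)n_c$, every unit-norm estimator has $\E\ov(\tilde\theta,\theta)\to0$.
\item[(b)] If $\alpha\le2$ and $n\ge(1+\delta)n_c$, some estimator has $\rho(\tilde\theta,\theta)\to0$ in probability.
\item[(c)] If $\alpha>2$ and $n\la/d\to\beta\in(\beta_\alpha,\infty)$, some estimator has $\rho(\tilde\theta,\theta)^2\to1/(1+\beta)$ in probability. No estimator does better, even if it is given the shifts.
\end{enumerate}
\end{theorem}

Thus, for each fixed $\eps\in(0,1)$, the sample complexity is asymptotic to $n_c$ if $\alpha\le2$, and to $\max(\beta_\alpha,\eps^{-2}-1)\,d/\la$ if $\alpha>2$. The proof is in Appendix~\ref{app:sharp}.

\section{Concluding remarks}

The rates $1/\mathrm{SNR}^3$ and $1/\mathrm{SNR}$ are the two ends of the curve~\eqref{eq:N}. Between $\la=1$ and $\la=2\log d$, the sample complexity falls from about $d^2$ to about $d$. We do not know whether~\eqref{eq:N} can be attained in polynomial time. We have also not treated heterogeneous MRA or continuous groups, both of which matter for cryo-EM.

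\appendix

\section{Preliminaries}\label{app:prelim}

When computing the law of a shift-invariant statistic we take $\ell_i=0$, so that $y=b\theta+\xi$.

\begin{lemma}\label{lem:geom}
Let $u,v\in\Theta_\kappa$ and $q_\ell=\ip{R_\ell v,u}$. Then $\sum_\ell q_\ell^2\le\kappa$, and $\|v-R_\ell v\|^2\ge1/\kappa$ for $\ell\ne0$. At most one $\ell$ has $q_\ell>1-4\gamma$.
\end{lemma}

\begin{proof}
By Parseval and Cauchy--Schwarz, $\sum q_\ell^2=\frac1d\sum|\hat u_k\hat v_k|^2\le\kappa$. Next, $\|v-R_\ell v\|^2=\frac2d\sum|\hat v_k|^2(1-\cos\frac{2\pi k\ell}d)\ge\frac2\kappa(1-0.1)$. Finally, $q_\ell>1-4\gamma$ means $\|u-R_\ell v\|<1/(2\sqrt\kappa)$, which cannot hold for two shifts.
\end{proof}

We call $\ell$ \emph{primary} if $q_\ell>1-4\gamma$, and \emph{secondary} otherwise. Put
\[
J(s)=\E g(T-s),\qquad D(s)=\E\log(1+e^{T-s}),\qquad h(s)=-J'(s)/J(s).
\]

\begin{lemma}\label{lem:scalar}
The following hold for any real $\mu$.
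\begin{enumerate}
\item[(a)] $J\ge\frac14\min(1,e^\mu)$ and $\max(1,\mu)\le w\le2(\mu_++b+1)$.
\item[(b)] $D(s)\le De^{-s/w}$ for all real $s$, and $\E\log^2(1+e^T)\le2wD$.
\item[(c)] $h$ is nondecreasing, $h(0)\le1/w$, $J(w/2)\ge J/2$ and $h(w/4)\le3/w$.
\item[(d)] If $\la\ge8w^2$, then $h(0)\ge1/(4w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ is log-concave, so are $J(s)$ and $D(s)=\int_s^\infty J(t)\,dt$, by Pr\'ekopa's theorem.

(a) We have $J\ge g(\mu)/2$, $J\le1$ and $D\ge\max(J,\mu)$. If $\mu\ge0$, then $J\ge1/2$ and $D\le\mu+b+1$. The upper bound for $\mu<0$ follows because $w$ is nondecreasing in $\mu$, by log-concavity of $D(s)$.

(b) The first bound is the tangent to $\log D(s)$ at $0$. For the second, $\E\log^2(1+e^T)\le2\int_0^\infty D(s)\,ds$.

(c) Integrating $J(s)\le Je^{-h(0)s}$ gives $w\le1/h(0)$. If $J(w/2)=tJ$, then $J(s)\le Jt^{2s/w}$ for $s\ge w/2$. Hence $w\le\frac w2(1+t/\log(1/t))$, which forces $t\ge1/2$. It follows that $\frac w4h(w/4)\le\log2$.

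(d) The function $e^{s^2/2\la}J(s)$ is a Laplace transform, hence log-convex, so $h'\le1/\la$. If $h(0)<1/(4w)$, then $h\le1/(2w)$ on $[0,2w]$. This gives $w\ge\int_0^{2w}e^{-s/2w}ds>w$, a contradiction.
\end{proof}

For $\mu=\la/2-\log d$, part (a) and $\E e^T=e^\la/d$ give
\begin{equation}\label{eq:Jcrude}
\tfrac14\min\{1,\max(1,\la)/d\}\le J\le D\le e^\la/d .
\end{equation}
To obtain the table, let $z=-\mu/b$ and let $\Phi$ be the normal distribution function. Then
\[
J\asymp\E\min(1,e^T)=\Phi(-z)+\frac{e^\la}{d}\,\Phi(z-b),\qquad D\asymp J+\E T_+ ,
\]
and $\E T_+\le(b/z)\Phi(-z)$ if $z>0$. If $\la\le1$ or $\la\le\frac23\log d$, then $J\asymp D\asymp e^\la/d$. For $2/3<\alpha<2$, Mills' ratio gives $J\asymp D\asymp b^{-1}d^{-(2-\alpha)^2/(8\alpha)}$. For $\alpha\ge2$ we have $J\asymp1$, with $D\asymp b$ if $\alpha=2$ and $D\asymp\la$ if $\alpha>2$.

\section{Proof of the lower bound}\label{app:lower}

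\subsection{Three lemmas}

For $u\in\R^d$ let $L_u(y)=\frac1d\sum_\ell\exp(b\ip{R_\ell u,y}-\la\|u\|^2/2)$, the density of $P_u$ with respect to $\cN(0,I_d)$. All $u\in\TT$ have the same projection $\bar\theta$ on the constant vectors. Write $u^\circ=u-\bar\theta$. Then $L_{u^\circ}$ is the density of $P_u$ with respect to $Q=\cN(b\bar\theta,I_d)$.

\begin{lemma}\label{lem:moment}
Let $\la\ge1$, $\eta\in[0,1]$, $y=b\theta+\xi$ and $Z=\ip{\theta,\xi}$. Suppose that the numbers $q_\ell=\ip{R_\ell u,\theta}$ lie in $[-1,1-\eta]$, with $\sum q_\ell^2\le\kappa$ and $|\sum q_\ell|\le\la$. Then
\[
\log\E[L_u(y)\mid Z]\le\Psi_\eta(Z):=\log\Big(1+Ce^{\mu+b|Z|}\big(e^{-\la/16}+e^{-\la\eta^2/2-\eta b|Z|}\big)\Big).
\]
Moreover, $\E\Psi_\eta\le CDe^{-\Lambda\eta^2/16}$ and $\E\Psi_0^2\le CwD$.
\end{lemma}

\begin{proof}
Integrating out the part of $\xi$ orthogonal to $\theta$ gives $\E[L_u\mid Z]=\frac1d\sum_\ell\psi(q_\ell)$, where
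\[
\psi(q)=\exp\big(\la/2-\la(1-q)^2/2+qbZ\big).
\]
Let $U=e^{\la/2+b|Z|}$. We have $\psi(0)=1$ and $\la|\psi'(0)|\le CUe^{-\la/16}$. On $[-\frac12,\frac12]$, $\psi''\le(2\la+b|Z|)^2\psi\le CUe^{-\la/16}$. On $[-1,-\frac12]$, $\psi\le Ue^{-\la}$. On $[\frac12,1-\eta]$, $\psi\le Ue^{-\la\eta^2/2-\eta b|Z|}$. So on all of $[-1,1-\eta]$,
\[
\psi(q)\le1+q\psi'(0)+Cq^2U\big(e^{-\la/16}+e^{-\la\eta^2/2-\eta b|Z|}\big).
\]
Averaging over $\ell$ proves the first claim. The others follow from $\Psi_\eta\le C\log(1+e^{\mu+b|Z|-\la\eta^2/16})$ and Lemma~\ref{lem:scalar}(b).
\end{proof}

If $\theta,u\in\TT$ and $\ov(u,\theta)\le1-\eta$, the lemma applies to $u^\circ$. Indeed, centering $u$ subtracts from the $q_\ell$ their mean $\|\bar\theta\|^2$.

For $0<k<d/2$, let $V_k\cong\mathbb C$ be the plane of frequencies $\pm k$. The shift $R_\ell$ acts on it as multiplication by $\chi=e^{2\pi ik\ell/d}$. Let $\cI_k$ be the trace on $V_k$ of the Fisher information of $P_\theta$. Let $y'$ be the projection of an observation $y\sim P_\theta$ on $V_k^\perp$, and put
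\[
m_k=\E\big|\E[\chi\mid y']\big|^2,\qquad a_k^2=2\la|\hat\theta_k|^2/d .
\]
Here $\theta$ is fixed and the shift is random.

\begin{lemma}\label{lem:fisher}
For every $\theta$, $\cI_k\le C\la\min(1,m_k+a_k^2)$. If $\theta\in\Theta_\kappa$ and $\la\ge1$, then
\[
\frac2d\sum_{0<k<d/2}|\hat\theta_k|^2m_k\le\E\big\|\E[R_\ell\theta^\circ\mid y]\big\|^2\le CJ .
\]
\end{lemma}

\begin{proof}
The score is $b\,\E[R_{-\ell}y-b\theta\mid y]$, so $\cI_k\le2\la$ by Jensen's inequality. We may therefore assume $a_k\le1$. Let $z$ and $\nu$ be the components of $y$ and $b\theta$ in $V_k$, so that $|\nu|=a_k$. The component of the score is $b(\E[\bar\chi\mid y]z-\nu)$. The law of $\chi$ given $y$ is its law given $y'$ tilted by $\exp\mathrm{Re}(\bar z\nu\chi)$. Differentiating along the tilt gives $|\E[\chi\mid y]-\E[\chi\mid y']|\le a_k|z|$. Since $|z|$ is independent of $y'$ and has bounded moments, the first claim follows.

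The left inequality in the display follows from Parseval and Jensen. Call the middle term $m(\la)$, and let $K(\la)=\mathrm{KL}(P_\theta\|Q)$. The I-MMSE formula~\cite{GSV} states that the derivative in $\la$ of the mutual information between $X$ and $\sqrt\la X+\xi$ is half the minimum mean squared error. For $X=R_\ell\theta^\circ$ it reads $K'=m/2$. Since $m$ is nondecreasing and $K\ge0$, we get $wm(\la)\le2K(\la+w)$.

By Jensen's inequality and Lemma~\ref{lem:moment} with $\eta=0$, $K(\la+w)$ is at most $C$ times the value of $D$ at SNR $\la+w$. With $Z'$ standard normal, that value is $\E D(-w/2-\sqrt wZ')$, which is at most $eD$ by Lemma~\ref{lem:scalar}(b). Thus $m(\la)\le CD/w=CJ$.
\end{proof}

\begin{lemma}\label{lem:post}
Let $\theta$ have a prior $\pi$ on unit vectors, let $\tau$ be a draw from the posterior, and let $Q$ be a fixed nondegenerate Gaussian law. For a set $B$, which may depend on $\theta$ and the data, put $\cZ(B)=\int_B\prod_i\frac{dP_u}{dQ}(y_i)\,\pi(du)$.
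\begin{enumerate}
\item[(a)] If $\cZ(B)\to0$ in probability along a sequence of problems, then $\PP(\tau\in B)\to0$.
\item[(b)] Every unit-norm estimator satisfies $\E\ov(\tilde\theta,\theta)\le(\E\ov(\tau,\theta))^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The total mass $\cZ$ is the density of the data with respect to $Q^{\otimes n}$, so $\PP(\cZ\le x)\le x$. The posterior probability of $B$ is $\cZ(B)/\cZ$.

(b) Condition on the data and on $\tilde\theta$, so that $\theta$ and $\tau$ are i.i.d. Let $\theta'$ be the shift of $\theta$ most correlated with $\tilde\theta$, or $0$ if that correlation is negative. Define $\tau'$ likewise. Then $\E\ov(\tilde\theta,\theta)=\ip{\tilde\theta,\E\theta'}$, and $\|\E\theta'\|^2=\E\ip{\theta',\tau'}\le\E\ov(\tau,\theta)$. Remove the conditioning by Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nothing}}

Let $\cF=\{0<k<d/2:1/\kappa\le|\hat\theta_k|^2\le10\}$. At least $d/2$ frequencies differ from $0$ and $d/2$, and at most $0.15d$ frequencies violate one of the two bounds. So $|\cF|\ge d/6$.

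Since $w\ge\max(1,\mu)$, the assumption $\Lambda\to\infty$ forces $\la\to\infty$ and eventually $w\le\la\le4\log d$. Fix $q_0>0$, put $\eta=\Lambda^{-1/4}$, and let
\[
B=\{u:\ov(u,\theta)\ge q_0\},\qquad B'=\{u:\ov(u,\theta)>1-\eta\}.
\]
Let $\pi$ be uniform on $\TT$. For $u\sim\pi$ and fixed $\ell$,
\[
\ip{R_\ell u,\theta}=O(d^{-1/2})+\frac2d\sum_{0<k<d/2}|\hat\theta_k|^2\cos\varphi_k
\]
with independent uniform angles $\varphi_k$. Hoeffding's inequality gives $\pi(B)\le de^{-cq_0^2d}$ for large $d$. If $\|R_\ell u-\theta\|^2<2\eta$, then $(\varphi_k)_{k\in\cF}$ lies in a ball of radius $\sqrt{C\eta d}$. So $\pi(B')\le d(C\eta)^{d/12}$.

Let $Z_i=\ip{\theta,\xi_i}$. By Lemma~\ref{lem:moment},
\begin{equation}\label{eq:first}
\E[\cZ(B\setminus B')\mid\theta,(Z_i)]\le\pi(B)e^{\sum_i\Psi_\eta(Z_i)},
\end{equation}
and likewise $\E[\cZ(B')\mid\theta,(Z_i)]\le\pi(B')e^{\sum_i\Psi_0(Z_i)}$. The first sum has mean at most $Cd\,e^{-\sqrt\Lambda/16}\log\Lambda=o(d)$. The second has variance $o(d^2)$, and mean at most $\frac d{100}\log\Lambda$ if $c$ is small. Hence $\cZ(B)\to0$ in probability. Since $q_0$ is arbitrary, Lemma~\ref{lem:post} finishes the proof. \qed

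\subsection{Proof of Theorem~\ref{thm:lower}}

By Proposition~\ref{prop:nothing}, the second term of~\eqref{eq:N} is a lower bound once $\Lambda$ exceeds a constant. That term is at most $\Lambda^2d/(\la J)$, so for bounded $\Lambda$ it is dominated by the first term. It remains to treat the first term.

For $k\in\cF$, let $u$ be obtained from $\theta\in\TT$ by a rotation of angle $t\in(0,1]$ in $V_k$, and let $H_k=H(P_\theta,P_u)$. Phase rotations are orthogonal and commute with shifts, so $H_k$ and $\cI_k$ are constant on $\TT$. We claim that
\begin{equation}\label{eq:hell}
\sum_{k\in\cF}H_k^2\le Ct^2\la J\min(1,\la^2).
\end{equation}
For $\la\ge1$, integrating along the rotation gives $H_k^2\le Ct^2\cI_k/d$. Lemma~\ref{lem:fisher} and~\eqref{eq:Jcrude} give $\sum_{k\in\cF}\cI_k\le C\la\min(d,dJ+\la)\le C\la dJ$, as required.

For $\la<1$ we match moments, as in~\cite{PWBRS,BNR}. By Jensen's inequality $L_{\theta^\circ}\ge e^{-1/2}$. Let $r_\ell=\ip{R_\ell\theta^\circ,\theta^\circ}$ and $q_\ell=\ip{R_\ell u^\circ,\theta^\circ}$. Then
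\[
H_k^2\le C\,\E_Q(L_{\theta^\circ}-L_{u^\circ})^2=\frac{2C}d\sum_\ell(e^{\la r_\ell}-e^{\la q_\ell}).
\]
The two sequences have the same sum and the same sum of squares. So we may subtract from $e^{\la x}$ its quadratic Taylor polynomial. On $[-1,1]$, the remainder has first derivative $O(\la^3x^2)$ and second derivative $O(\la^3)$. Also $r_{-\ell}=r_\ell$, $|q_\ell-r_\ell|\le Ct/d$ and $|q_\ell+q_{-\ell}-2r_\ell|\le Ct^2/d$. Pairing $\ell$ with $-\ell$, we get
\[
H_k^2\le\frac{C\la^3t^2}{d}\sum_\ell\Big(\frac{r_\ell^2}d+\frac1{d^2}\Big)\le\frac{C\la^3t^2}{d^2}.
\]
Since $J\ge1/(4d)$, this proves~\eqref{eq:hell}.

Take $t=C_1\eps$ with $C_1$ large, and $\eps_0$ so small that $t\le1/(2\sqrt\kappa)$. Fix a base point in $\TT$. For $\omega\in\{0,1\}^\cF$, rotate it by $t\omega_k$ in each $V_k$ to get $\theta^\omega$. By Lemma~\ref{lem:geom}, $\rho$ is the Euclidean distance on this cube. So $\rho^2$ is at least $ct^2/d$ times the Hamming distance. If $\rho(\tilde\theta,\theta^\omega)\le\eps$, the vertex nearest to $\tilde\theta$ therefore differs from $\omega$ in at most $0.05|\cF|$ places.

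For uniform $\omega$, on the other hand, any guess makes at least $\frac12\sum_k(1-\sqrt nH_k)$ errors on average. By~\eqref{eq:hell}, this is at least $0.45|\cF|$ when $n$ is at most $c$ times the first term of~\eqref{eq:N}. So the estimator fails with probability at least $0.4$. Averaging over a uniform base point makes $\theta^\omega$ uniform on $\TT$. \qed

\section{Proof of the upper bound}\label{app:upper}

\subsection{Proof of Proposition~\ref{prop:stable}}

For a function $a$ of the frequency, write $\|a\|_{L^2}^2=\av_k|a_k|^2$, where $\av$ is the average over all $d$ frequencies. By Parseval,
\[
\Delta^2:=\|\cB(u)-\cB(v)\|^2=\av_{k,m}|\Delta_{k,m}|^2,\qquad
\Delta_{k,m}=\hat u_k\hat u_m\overline{\hat u_{k+m}}-\hat v_k\hat v_m\overline{\hat v_{k+m}} .
\]
Changing one factor at a time and using Cauchy--Schwarz gives $\Delta\le3\sqrt\kappa\|u-v\|$. The upper bound follows by shift invariance. For the lower bound we may assume that $\Delta$ is below a small constant, since $\rho\le2$.

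Let $G$ be the set of frequencies where both $|\hat u_k|^2$ and $|\hat v_k|^2$ are at least $1/\kappa$. It is symmetric and has density at least $0.9$. For every $k$, the set $G_k=\{m:m,k+m\in G\}$ has density at least $0.8$. On $G$ write $\hat v_k=\hat u_ke^{x_k}z_k$ with $x_k$ real and $|z_k|=1$. Off $G$ set $x_k=z_k=0$. For $k\in G$ and $m\in G_k$, both products in $\Delta_{k,m}$ have modulus at least $\kappa^{-3/2}$, so
\begin{equation}\label{eq:hom}
|x_k+x_m+x_{k+m}|+|z_kz_m-z_{k+m}|\le C|\Delta_{k,m}|.
\end{equation}
We use the following consequence of Young's convolution inequality. If $a$ is supported on $G$, then each of the functions $k\mapsto\frac1d\sum_{m\in G_k}a_m$ and $k\mapsto\frac1d\sum_{m\in G_k}a_{k+m}$ is within $L^2$ distance $0.1\|a\|_{L^2}$ of the constant $\av a$.

\emph{Moduli on $G$.} Multiply $x_k+x_m+x_{k+m}$ by $x_k/d^2$ and sum over $k\in G$, $m\in G_k$. By~\eqref{eq:hom},
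\[
(0.8-0.2)\|x\|_{L^2}^2+2(\av x)^2\le C\Delta\|x\|_{L^2}.
\]
So $\|x\|_{L^2}\le C\Delta$.

\emph{Phases on $G$.} The real numbers $c_\ell=\av_kz_ke^{2\pi ik\ell/d}$ satisfy $\sum c_\ell^2\le1$ and
\[
\sum_\ell c_\ell^3=\av_{k,m}z_kz_m\bar z_{k+m}\ge0.72-C\Delta\ge0.7 .
\]
So some $c_\ell\ge0.7$, and after shifting $v$ we may assume $\av z\ge0.7$. Let $o=z-\mathbf 1_G$. For $k\in G$ and $m\in G_k$ we have $z_kz_m-z_{k+m}=o_kz_m+o_m-o_{k+m}$. Apply $\frac1d\sum_{m\in G_k}$. The coefficient of $o_k$ has modulus at least $0.6$, and the two constants $\av o$ cancel. Hence $(0.6-0.2)\|o\|_{L^2}\le C\Delta$.

\emph{All frequencies.} For any $k$ and any $m\in G_k$, let $t=e^{x_m+x_{k+m}}z_m\bar z_{k+m}$. Both $|\hat u_k-t\hat v_k|$ and $|t^{-1}\hat u_k-\hat v_k|$ are at most $\kappa|\Delta_{k,m}|$. Using whichever of $t,t^{-1}$ lies in the unit disc, we get
\[
|\hat u_k-\hat v_k|\le\kappa|\Delta_{k,m}|+(|\hat u_k|+|\hat v_k|)(|x_m|+|x_{k+m}|+|o_m|+|o_{k+m}|).
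\]
Averaging over $m\in G_k$ and taking the $L^2$ norm in $k$ gives $\|u-v\|\le C\Delta$. \qed

\subsection{Proof of Theorem~\ref{thm:upper} for $\la\le\la_0$}

We recall the median-of-means bound. If a statistic has variance at most $V$, take the median of its averages over $m$ blocks of $\lceil8V/t^2\rceil$ samples. This is within $t$ of the mean, except with probability $e^{-cm}$.

By~\eqref{eq:Jcrude}, $N\ge cd^2/(\la^3\eps^2)$. The tensor $\hat\cB=\sqrt d\,b^{-3}(y^{\otimes3}-3\operatorname{sym}(y\otimes I_d))$, where $\operatorname{sym}$ averages over permutations of the indices, has mean $\cB(\theta)$. Let $W$ be a symmetric, shift-invariant tensor of unit norm. Expanding in Hermite polynomials of $\xi$ shows that $\ip{W,\hat\cB}$ has variance at most $d(6+18\la+9\la^2)/\la^3\le Cd/\la^3$.

Let $\eps'=\eps/(C_1+1)$ with $C_1$ a large integer. Take a maximal $\eps'$-separated subset of $(\Theta_\kappa,\rho)$, and let $v_0$ be a point of it within $\eps'$ of $\theta$. For each pair $v,v'$ in it, let $W$ be the unit tensor along $\cB(v)-\cB(v')$. Estimate $\ip{W,\cB(\theta)}$ by a median of means with $t=\|\cB(v)-\cB(v')\|/5$. The winner is the point whose value of $\ip{W,\cB(\cdot)}$ is closer to this estimate.

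Suppose $j\eps'\le\rho(v,v_0)<(j+1)\eps'$ with $j\ge C_1$. Proposition~\ref{prop:stable} gives $\|\cB(\theta)-\cB(v_0)\|\le\|\cB(v)-\cB(v_0)\|/4$. So $v$ beats $v_0$ with probability at most $\exp(-cn\la^3j^2\eps'^2/d)$. By a volume bound there are at most $(2j+3)^d$ such points. For $n\ge CN$, summing over $j$ shows that with probability at least $0.9$ every point that beats $v_0$ is within $C_1\eps'$ of it.

Output the point $\tilde\theta$ that minimizes the largest distance to a point that beats it. If $\tilde\theta\ne v_0$, one of the two beats the other, so $\rho(\tilde\theta,v_0)\le C_1\eps'$. Hence $\rho(\tilde\theta,\theta)\le\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:upper} for $\la>\la_0$}\label{app:soft}

We use the capped value of $\mu$ from Section~\ref{sec:soft}. If the cap is active, then $J\ge1/2$ and $D\asymp\la$ both before and after capping, so $N$ changes only by a constant factor. By Lemma~\ref{lem:scalar}(a), $w\le3\gamma\la$.

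Let $n$ now denote the size of each half of the data, and let $\cH=d\log(1+\Lambda)$. We can choose $\cV$ with $\log|\cV|\le C\cH$. By taking the constant in the theorem large, we can make $nD/\cH$ as large as we wish. The same holds for $nJ$, because $\lceil N\rceil J\ge\max(J,d/\la)\ge1/4$ by~\eqref{eq:Jcrude}. We choose $w_0$ first, then $\la_0\ge8w_0^2$, and then this constant. The symbol $\zeta$ stands for $e^{-c\la}$ with varying $c$, so it absorbs constants and powers of $\la$.

\paragraph{The weights.}
For $Z$ standard normal, let $\phi(q)=\E f(bq+Z)=J(\la(1-q))$ and $\phi_*(q)=\E f_*(bq+Z)$. Then $\phi-\phi_*$ is the quadratic Taylor polynomial of $\phi$ at $0$. We first show that
\begin{equation}\label{eq:side}
\phi(q)\le\zeta J\qquad(q\le1-4\gamma).
\end{equation}
By monotonicity we may take $q=1-4\gamma$. For $x\ge(1-\frac32\gamma)b$, the density of $\cN(bq,1)$ is at most $e^{-2\gamma^2\la}$ times that of $\cN(b,1)$. For smaller $x$,
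\[
f(x)\le e^{\mu-3\gamma\la/2}\le e^{-\gamma\la/2}\min(1,e^\mu)\le4e^{-\gamma\la/2}J.
\]
This proves~\eqref{eq:side}. Since $|\phi^{(j)}|\le C\la^j\phi$ for $j\le3$, Taylor's theorem gives
\begin{equation}\label{eq:phi}
|\phi-\phi_*|+|\phi'-\phi_*'|\le\zeta J\ \text{ on }[-1,1],\qquad
|\phi_*(q)|+|\phi_*'(q)|\le\zeta Jq^2\ \text{ on }[-1,1-4\gamma].
\end{equation}

Next, $f(x)\le e^{bx-\la/2}/d$. Hence $\phi(0)\le1/d$, and a change of measure gives $\E f(Z)^2\le J/d$. For $|q|\le1$, it follows that $p(bq+Z)$ and $p'(bq+Z)$ have second moments at most $\la^C\phi(0)^2\le\zeta J/d$.

Fix $v\in\Theta_\kappa$. Put $q_\ell=\ip{R_\ell v,\theta}$, $r_\ell=\ip{R_\ell v,v}$, $F_\ell=f_*(\ip{R_\ell v,y})$ and $F'_\ell=f_*'(\ip{R_\ell v,y})$. Then
\begin{equation}\label{eq:L2}
\sum_\ell\E[F_\ell^2+F_\ell'^2/\la]\le CJ,\qquad\text{and each secondary term is at most }\zeta J .
\end{equation}
The same holds with $f$ in place of $f_*$. To see this, note that $|f'|\le bf$. Each $\ell$ with $q_\ell\le1/\la$ therefore has $\E f(bq_\ell+Z)^2\le e^2J/d$. There are at most $\kappa\la^2$ other indices. For every $\ell$ we also have $\E f(bq_\ell+Z)^2\le\phi(q_\ell)\le J$, and~\eqref{eq:side} applies to all but at most one of them.

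\paragraph{Finding the template.}
Let $s(v)=\la\rho(v,\theta)^2/2$. Some $v_0\in\cV$ has $s(v_0)\le w/1000$. Call $v$ \emph{far} if $s(v)>w/100$. We show that with probability at least $0.95$, $v_0$ outscores every far point of $\cV$.

\emph{Case $w\le w_0$.} By~\eqref{eq:side} and~\eqref{eq:phi}, $|\E S_v-J(s(v))|\le\zeta J$. By Lemma~\ref{lem:scalar}(c,d), the mean at $v_0$ exceeds the mean at any far point by $cJ$.

To bound the variance, split $F_\ell-\E F_\ell$ into its linear part $b^{-1}\phi_*'(q_\ell)\ip{R_\ell v,\xi}$ and a remainder. By~\eqref{eq:phi} and~\eqref{eq:L2}, the standard deviations of the linear parts sum to at most $C\sqrt J$. The remainders involve only Hermite polynomials of degree at least $2$, so their covariances are at most $r_{\ell-m}^2(\E F_\ell^2\,\E F_m^2)^{1/2}$. Since $\sum r_\ell^2\le\kappa$, we get $\operatorname{Var}S_v\le CJ$. The median-of-means bound, with blocks of size $\lceil C/J\rceil$, and a union bound now give failure probability at most $e^{C\cH-cnJ}$. This is small because $nJ\ge nD/w_0$.

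\emph{Case $w>w_0$.} The constants in this case do not depend on $w_0$, which we take at least $8$. Write $G_v=\max_\ell(T_\ell)_+$, where $T_\ell\sim\cN(\mu-\la(1-q_\ell),\la)$. Since $x_+\ge\log(1+e^x)-2g(x)$, we have $\E(T-s)_+\ge D-(s+2)J$ for $s\ge0$. Keep only the primary shift of $v_0$, and apply Chebyshev's inequality with Lemma~\ref{lem:scalar}(b). With probability at least $0.99$,
\begin{equation}\label{eq:true}
\sum_iG_{v_0}(y_i)\ge nD-n(s(v_0)+2)J-C\sqrt{nwD}.
\end{equation}

For secondary $\ell$, $T_\ell$ has mean at most $-3\gamma\la$. Its density therefore decays at rate at least $3\gamma$ on $[0,\infty)$, and
\[
\E[e^{\gamma T_\ell};T_\ell>0]\le\tfrac32\PP(T_\ell>0)\le6\,\E g(T_\ell)^2 .
\]
By~\eqref{eq:L2}, the maximum $G_v'$ of $(T_\ell)_+$ over secondary shifts satisfies $\E e^{\gamma G_v'}\le1+CJ$. By Chernoff and union bounds, with probability at least $0.99$ we have $\sum_iG'_v(y_i)\le C(nJ+\cH)$ for all $v\in\cV$.

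Now let $\ell$ be a primary shift of a far point $v$. Put $q=q_\ell\ge1/2$ and $s=s(v)=\la(1-q)$. We condition on $T=\mu+b\ip{\theta,\xi}$, which does not depend on $v$. With $Z'$ an independent standard normal,
\[
T_\ell=qT+(1-q)\mu-s+b\sqrt{1-q^2}\,Z'.
\]
Here $(1-q)\mu\le\gamma s$ and $\la(1-q^2)\le2s$. So $\E[e^{T_\ell/2}\mid T]\le e^{(qT-w/250)/2}$, and
\[
2\log\E[e^{(T_\ell)_+/2}\mid T]\le Y:=(T-w/250)_++2\min(1,e^{T/4}).
\]
By conditional Chernoff and union bounds, with probability at least $0.99$ the primary terms of every far point sum to at most $\sum_iY_i+C\cH$.

Lemma~\ref{lem:scalar}(c) gives $\PP(T>-x)\le2J(-x)\le2Je^{x/w}$ for $x\ge0$, so $\E\min(1,e^{T/4})\le4J$. With Lemma~\ref{lem:scalar}(b), this gives $\E Y\le e^{-1/250}D+8J$ and $\E Y^2\le CwD$. Apply Chebyshev's inequality to $\sum_iY_i$. With probability at least $0.97$, every far point then satisfies
\[
\sum_iG_v(y_i)\le nD\Big(e^{-1/250}+\frac Cw+\frac C{\sqrt{nJ}}+\frac{C\cH}{nD}\Big).
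\]
Since $e^{-1/250}<0.999$, this is less than the right side of~\eqref{eq:true} when $w_0$, $nJ$ and $nD/\cH$ are large.

\paragraph{Inverting the mean.}
Condition on the chosen template $v$, and assume that it is not far. After shifting $\theta$ we have $\theta\in\cU$. For $u\in\cU$, every $\ell\ne0$ is secondary. Since $\ip{R_\ell v,\xi}$ is independent of $\Pi R_{-\ell}\xi$,
\[
M(u)=\Pi\sum_\ell\phi_*(\ip{R_\ell v,u})R_{-\ell}u .
\]
By~\eqref{eq:phi} and Lemma~\ref{lem:geom}, the map $u\mapsto M(u)-\phi(\ip{v,u})\Pi u$ is $\zeta J$-Lipschitz on $\cU$.

Write two points of $\cU$ as $u=qv+x$ and $u'=q'v+x'$ with $x,x'\perp v$. Then $\|x\|,\|x'\|\le r:=\sqrt{w/(50\la)}$. It follows that $|q-q'|\le2r\|x-x'\|$ and $\|u-u'\|\le2\|x-x'\|$. Between $q$ and $q'$, Lemma~\ref{lem:scalar}(c) gives $\phi\ge J/2$ and $0\le\phi'\le3\la J/w$. Therefore $\|\phi(q)x-\phi(q')x'\|\ge(\frac12-\frac6{50})J\|x-x'\|$, and
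\begin{equation}\label{eq:inv}
\|M(u)-M(u')\|\ge J\|u-u'\|/6 .
\end{equation}

\paragraph{The variance.}
We claim that $\E\|A-M(\theta)\|^2\le CdJ/\la$. Write
\[
A-M(\theta)=b^{-1}\sum_\ell F_\ell\,\Pi R_{-\ell}\xi+\sum_\ell(F_\ell-\E F_\ell)\,\Pi R_{-\ell}\theta .
\]
With $j=m-\ell$, two Gaussian integrations by parts give
\[
\E\big[F_\ell F_m\ip{\Pi R_{-\ell}\xi,\Pi R_{-m}\xi}\big]=(d\mathbf 1_{j=0}-r_j)\,\E F_\ell F_m+(r_{2j}-r_j^2)\,\E F'_\ell F'_m .
\]
The matrix $(r_{m-\ell})$ is positive semidefinite, so the first terms sum to at most $CdJ$. The coefficient $r_{2j}-r_j^2$ vanishes at $j=0$, and its absolute values sum to at most $C\sqrt d$. Every pair $\ell\ne m$ contains a secondary index. By~\eqref{eq:L2}, the second terms therefore sum to at most $C\sqrt d\,(\la J)^{1/2}(d\la\zeta J)^{1/2}\le CdJ$. This handles the first sum.

In the second sum, the Gram matrix of the shifts of $\theta$ has norm at most $\sqrt{\kappa d}$. So the indices $\ell\ne0$ contribute at most $C\sqrt d\,J\min(1,d\zeta)\le CdJ\sqrt\zeta$. The index $\ell=0$ contributes at most $\operatorname{Var}F_0\le CJ$, which suffices if $\la\le4d$. If $\la>4d$, then $\mu=\gamma\la$ and $J\ge1/2$. In that case $f(\ip{v,y})=g(T_0)$, where $T_0$ has mean at least $\gamma\la/2$ and variance $\la$, so $\operatorname{Var}F_0\le\zeta$. This proves the claim.

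By~\eqref{eq:inv}, the output satisfies $\|\tilde\theta-\theta\|\le12\|\bar A-M(\theta)\|/J$. Hence $\E\|\tilde\theta-\theta\|^2\le Cd/(n\la J)\le\eps^2/20$, and Markov's inequality completes the proof. \qed

\section{Proof of the sharp thresholds}\label{app:sharp}

Now $\pi$ is uniform on the sphere, $Q=\cN(0,I_d)$, $\kappa=20$ and $\mu=\la/2-\log d$. Let $\Omega=\{u\in\Theta_{20}:|\hat u_0|^2\le\la\}$. Both $\theta$ and a posterior draw $\tau$ have law $\pi$, so they lie in $\Omega$ with high probability. Lemma~\ref{lem:moment} applies to $u,\theta\in\Omega$ with $\ov(u,\theta)\le1-\eta$, since $\sum q_\ell=\hat u_0\hat\theta_0$.

Define $B$ and $B'$ as in the proof of Proposition~\ref{prop:nothing}, intersected with $\Omega$, with $\eta$ to be chosen. Then $\pi(B)\le de^{-q_0^2d/2}$. By Lemma~\ref{lem:post}(b), part (a) follows if $\PP(\tau\in B)\to0$ for each fixed $q_0>0$. Since samples can be discarded, we may assume $n\sim(1-\delta)n_c$ in (a) and $n\sim(1+\delta)n_c$ in (b).

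\subsection{The case $\alpha<2$}

Here $w\asymp1$ and $J\asymp D\ge d^{\alpha/2-1}/4$. Take $\eta=(\log\la)^2/\la$. We need four estimates.

\emph{1. $\E\Psi_\eta\le D/\la$ for large $d$.} Let $z_0=\frac12\min(-\mu/b,b)\asymp b$. The event $|Z|\ge z_0$ contributes at most $CD(c\eta\la)\le CDe^{-c\log^2\la}$. Its complement contributes at most $C\int_0^{z_0}e^{\mu+bx-x^2/2}dx$. Translating $x$ by $z_0$ multiplies this integrand by at least $e^{bz_0/4}$, and the translated integral is at most $CJ$. This proves the estimate. In particular, $\sum_i\Psi_\eta(Z_i)=o(d)$ with high probability.

\emph{2. $K(\theta)=\mathrm{KL}(P_\theta\|Q)$ concentrates.} On $\Omega$ we have $K\le\E\Psi_0\le CD$. The statistic $S_\theta$ of Appendix~\ref{app:soft} has mean $0$ under $Q$ and at least $J/2$ under $P_\theta$. Its second moment is at most $CJ$ under both laws; under $Q$, repeat the variance bound with all $q_\ell=0$. By Cauchy--Schwarz, $K\ge H^2(P_\theta,Q)\ge cJ$.

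Since the score has mean zero, $\nabla K(\theta)=b\,\E\nabla_y\log L_\theta(b\theta+\xi)$. Also $\nabla_y\log L_\theta=b\,\E[R_\ell\theta\mid y]$. Lemma~\ref{lem:fisher}, together with $\E\|\bar\theta\|^2=1/d$ and $\pi(\Theta_{20})=1-O(d^{-2})$, gives $\E\|\nabla K\|^2\le C\la^2J$. The Poincar\'e inequality on the sphere then gives $\operatorname{Var}K\le C\la^2J/d=o(D^2)$. So $\bar K\asymp D$, and we may shrink $\Omega$ so that $K=(1+o(1))\bar K$ on $\Omega$ and still $\pi(\Omega)\to1$.

\emph{3. $\E(\log L_\theta)^2\le CD$ under $P_\theta$, for $\theta\in\Omega$.} Let $a=1/(2w)$. For $s\geq 0$ we have $\PP(T>s)\le2De^{-s/w}$. By Jensen's inequality and Lemma~\ref{lem:moment},
\[
\E L_\theta^a\le\E e^{a\Psi_0}\le1+C\,\E\min(e^T,e^{aT})\le1+CD .
\]
Now use $x^a-1+a(x^{-1}-1)\ge\frac12a^2\log^2x$ and $\E L_\theta^{-1}=1$.

\emph{4. The trace of the Fisher information has $\pi$-average at most $C\la dJ$.} By Lemma~\ref{lem:fisher} it suffices to show $\sum_k\E m_k\le CdJ$. Indeed, $\sum a_k^2\le\la\le CdJ$, and the frequencies $0$ and $d/2$ contribute at most $2\la$.

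The quantity $m_k$ depends only on the projection of $\theta$ on $V_k^\perp$, and it is nondecreasing in the length of that projection. Let $\bar m_k\ge m_k$ be its value when this length is reset to $1$. Then $\bar m_k$ is independent of $|\hat\theta_k|$. When $|\hat\theta_k|^2\le10$, $\bar m_k$ is at most the value $m_k^+$ of $m_k$ at SNR $\la+1$, because $(\la+1)(1-20/d)\ge\la$. Hence $\E m_k\le C\,\E[|\hat\theta_k|^2m_k^+]$. Now apply Lemma~\ref{lem:fisher} at SNR $\la+1$, where the value of $J$ is at most $eD\le CJ$.

\paragraph{Proof of (a).}
By~\eqref{eq:first} and estimate 1, $\cZ(B\setminus B')\to0$ in probability. By estimates 2 and 3, with high probability
\[
\sum_i\log L_u(y_i)\le(1-\delta/2)\tfrac d2\log\la
\]
for $u=\theta$. The same holds for $u=\tau$, which has the same joint law with the data. Since $\pi(B')\le\la^{-(1-o(1))d/2}$, the part of $B'$ on which this inequality holds has $\cZ$-mass $o(1)$. Lemma~\ref{lem:post}(a) gives $\PP(\tau\in B)\to0$.

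\paragraph{Proof of (b).}
Split the data into blocks of size $r=\lceil\log\la/D\rceil$. There are $O(d)$ blocks. Let $\delta'=\delta/10$. \emph{Accept} $u\in\Omega$ if, in at least a fraction $1-\delta'$ of the blocks, the sum of $\log L_u(y_i)$ is at least $(1-\delta')r\bar K$. The estimator is a uniformly random accepted point.

Let $u$ be uniform in the spherical cap of radius $t=1/(b\log\la)$ around $\theta$, so that $u$ has law $\pi$. The geodesic flow preserves the uniform law on pairs consisting of a point and a unit tangent direction. Integrating along the geodesic from $\theta$ to $u$ and using estimate 4, we get
\[
\E H^2(P_\theta,P_u)\le Ct^2\la J=o(1/r).
\]
So the laws of a block under $P_\theta$ and $P_u$ are, on average, at total variation distance $o(1)$. Under $P_u$, with $u\in\Omega$, a block passes with high probability by estimates 2 and 3. By Markov's inequality, with high probability at least half of the cap is accepted. The cap has measure $\la^{-(1+o(1))d/2}$.

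Now let $u\in\Omega\setminus B'$. Apply Lemma~\ref{lem:moment}, Markov's inequality and a union bound over subsets of blocks. Given $\theta$ and the $Z_i$, the point $u$ is accepted with probability at most
\[
\exp\Big(O(d)+\sum_i\Psi_\eta(Z_i)-(1-\delta')^2n\bar K\Big).
\]
So with high probability, the accepted part of $\Omega\setminus B'$ has measure at most $\la^{-(1+\delta/2)d/2}$. This is negligible compared with the cap. The estimator therefore lies in $B'$ with high probability.

\subsection{The case $\alpha\ge2$}

Here $n=o(d)$. For $u\in\Omega$ let $E(u)=\{\ell:\ip{R_\ell u,\theta}>1/(2\alpha)\}$, a set of bounded size. Under $\cN(b\theta,I_d)$, the $\ell$th term of $L_u$ has mean $e^{\la q_\ell}/d$. The terms with $\ell\notin E(u)$ therefore have total mean at most $e+\kappa\la^2d^{-1/2}\le3$.

Expand $\prod_iL_u(y_i)$ as a sum over shifts $(\ell_i')$. Group the terms by their \emph{configuration} $\omega$, which records $E=E(u)$, the set $S=\{i:\ell'_i\in E\}$, and $(\ell'_i)_{i\in S}$. This gives $\cZ(B)=\sum_\omega\cZ_\omega(B)$, with at most $d^CC^n=e^{o(d)}$ configurations. Put
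\[
\beta_\omega=\frac{|S|\la}d,\qquad x_\omega=\frac bd\sum_{i\in S}R_{-\ell_i'}y_i,\qquad
W_\omega(B)=e^{-d\beta_\omega(1/2+1/\alpha)}\int_Be^{d\ip{u,x_\omega}}\pi(du).
\]
Given $\theta$ and $(y_i)_{i\in S}$, the mean of $\cZ_\omega(B)$ is at most $3^nW_\omega(B)$. So with high probability
\begin{equation}\label{eq:config}
\cZ_\omega(B)\le e^{o(d)}W_\omega(B)\quad\text{for all }\omega .
\end{equation}
The same holds with $B'$ or $\Omega$ in place of $B$.

Let $W_\omega$ denote the value of $W_\omega(\cdot)$ on the whole sphere. A coordinate of $u$ has density proportional to $(1-q^2)^{(d-3)/2}$. Laplace's method gives, uniformly for $\|x_\omega\|\le d$,
\begin{equation}\label{eq:laplace}
\frac1d\log W_\omega=\Xi(\|x_\omega\|)-\beta_\omega\Big(\frac12+\frac1\alpha\Big)+o(1),\qquad
\Xi(x)=\max_{0\le q<1}\Big\{qx+\frac12\log(1-q^2)\Big\}.
\end{equation}
The function $\Xi$ is strictly increasing and $1$-Lipschitz, and $\Xi(\sqrt{\beta^2+\beta})=\beta-\frac12\log(1+\beta)$. We also have the crude bound
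\begin{equation}\label{eq:crude}
W_\omega(B)\le d\,e^{d(\|x_\omega\|-q_0^2/2)}.
\end{equation}

\paragraph{Proof of (a) and (c) for $\alpha>2$.}
Let $n\la/d\to\beta$. Let $\varrho_\omega\le1$ be the norm of the average of $R_{-\ell'_i}\theta$ over $i\in S$. The vector $x_\omega$ is Gaussian, with mean of norm $\varrho_\omega\beta_\omega$ and covariance $\beta_\omega I_d/d$. By a union bound, with high probability $\|x_\omega\|^2=\varrho_\omega^2\beta_\omega^2+\beta_\omega+o(1)$ for all $\omega$. Hence
\[
\frac1d\log W_\omega\le\Gamma(\beta_\omega)+o(1),\qquad \Gamma(t)=\tfrac12\big[(1-2/\alpha)t-\log(1+t)\big].
\]
The function $\Gamma$ is strictly convex and vanishes at $0$ and $\beta_\alpha$. Suppose $\beta<\beta_\alpha$. Use~\eqref{eq:crude} when $\beta_\omega$ is below a small constant, and the last display otherwise. In both cases $W_\omega(B)$ is exponentially small in $d$. So $\cZ(B)\to0$ by~\eqref{eq:config}, which proves (a).

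Suppose $\beta>\beta_\alpha$. The true shifts alone give $\cZ\ge e^{d\Gamma(\beta)-o(d)}$. As a function of $(\varrho_\omega,\beta_\omega)\in[0,1]\times[0,\beta]$, the exponent in~\eqref{eq:laplace} attains its maximum $\Gamma(\beta)$ only at $(1,\beta)$. Draw the signal and the shifts $(\ell'_i)$ jointly from the posterior. By~\eqref{eq:config} for $\Omega$, the configuration of this draw satisfies $(\varrho_\omega,\beta_\omega)\to(1,\beta)$ in probability. By Lemma~\ref{lem:geom}, all but $o(n)$ of the $\ell_i'$ then equal the true shifts, up to a common offset.

Set $\tilde\theta=\frac b{d(1+\beta)}\sum_iR_{-\ell'_i}y_i$. There are $(d+1)^n=e^{O(d)}$ ways to choose a subset of the observations and shifts for them. By a union bound, with high probability every such choice of $tn$ observations has $\frac bd\|\sum R_{-\ell'_i}y_i\|=O(\sqrt t)$. The misaligned observations are thus negligible. With the true shifts, $(1+\beta)\tilde\theta$ is $(\beta+o(1))\theta$ plus isotropic noise of squared norm $\beta+o(1)$. Hence $\rho(\tilde\theta,\theta)^2\to1/(1+\beta)$.

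Conversely, suppose the shifts are known. The component of $\theta$ orthogonal to the aligned sum has squared norm tending to $1/(1+\beta)$. Given the data, its direction is uniform in that orthogonal complement, so it is asymptotically orthogonal to all $d$ shifts of any estimator. This completes the proof of (c).

\paragraph{Proof of (a) for $\alpha=2$.}
Here $w\asymp D\sim b\,\E Z_+$. Take $\eta=\la^{-1/8}$. By Lemma~\ref{lem:moment}, $\sum_i\Psi_\eta(Z_i)=o(d)$ with high probability, so $\cZ(B\setminus B')\to0$ by~\eqref{eq:first}. With high probability $\max_{\ell\ne0}|\ip{R_\ell\theta,\theta}|=o(1)$, and then $E(u)$ is a singleton for every $u\in B'$.

For configurations with $|E|=1$, put $t_\omega=\frac bd|\sum_{i\in S}Z_i|$. Splitting the noise along $\theta$ and $\theta^\perp$ gives, with high probability and uniformly in $\omega$, $\|x_\omega\|\le(\beta_\omega^2+\beta_\omega)^{1/2}+t_\omega+o(1)$. By~\eqref{eq:laplace},
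\[
\frac1d\log W_\omega\le t_\omega-\frac12\log(1+\beta_\omega)+o(1).
\]
The law of large numbers for the positive and negative parts of the $Z_i$ gives $t_\omega\le(1+o(1))nD/d\le\frac14(1-\delta/2)\log\la$ for all $\omega$. So the exponent tends to $-\infty$ when $\beta_\omega\ge\la^{1/2-\delta/8}$.

By a union bound, with high probability $|\sum_{i\in S}Z_i|\le C|S|\sqrt{\log(en/|S|)}$ for all nonempty $S$. This gives $t_\omega=o(1)$ uniformly for $\beta_\omega<\la^{1/2-\delta/8}$. In that range we use~\eqref{eq:crude} when $\beta_\omega$ is below a small constant, and the last display otherwise. Thus $\cZ(B')\to0$, which proves (a).

\paragraph{Proof of (b) for $\alpha=2$.}
Take a net of $\Omega$ of mesh $\sqrt{w/(\la\log\la)}$, with at most $\la^{(1+o(1))d/4}$ points. Maximize $\sum_iG_v(y_i)$ over it. The argument for~\eqref{eq:true} shows that, with high probability, the point nearest to $\theta$ scores at least $(1-o(1))nD$.

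Since $e^{G_v}\le1+L_v$, Lemma~\ref{lem:moment} gives $\E[e^{G_v}\mid Z]\le2e^{\Psi_\eta(Z)}$ for $v\in\Omega\setminus B'$, again with $\eta=\la^{-1/8}$. By a union bound, with high probability all such net points score at most $(1+o(1))\frac d4\log\la$. Since $nD\sim(1+\delta)\frac d4\log\la$, the maximizer lies in $B'$. This completes the proof of Theorem~\ref{thm:sharp}. \qed

\end{document}
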